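\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title[Symplectic leaves of the swapping algebra]{Finite-dimensional symplectic leaves of the swapping algebra of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em swapping bracket} turns the polynomial ring on all oriented arcs of a surface with marked boundary points into a Poisson algebra. No Lie group enters its definition. Its {\em rank $n$ quotients} describe $\GL_n$ local systems decorated by a vector and a covector at each marked point. We prove that, in genus at least $24$, every finite-dimensional symplectic leaf on which the simple arcs do not vanish is the image of a leaf of a rank $n$ quotient under an explicit Poisson automorphism. The automorphism is a twist by a rotation number composed with the exponential of a derivation built from Turaev's self-intersection operation. The second factor fixes all simple arcs and cannot be omitted. Thus finite dimensionality forces a solution of the Goldman relations for arcs to come from a flat connection.
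\end{abstract}

\maketitle

\section{Introduction}
We recover flat connections on a surface from the {\em intersection bracket} of its arcs.

\subsection{Background and motivation}
Goldman \cite{G86} expressed the Atiyah--Bott Poisson bracket \cite{AB83} of two trace functions on a $\GL_n$ character variety as a sum over intersection points. His formula does not involve $n$. For surfaces with marked boundary points the Poisson structure is due to Fock and Rosly \cite{FR99}. Intersection formulas for matrix coefficients along arcs were found by Massuyeau and Turaev \cite{MT14} and by Nie \cite{N13}.

Labourie \cite{L18} isolated the part of this structure that is independent of $n$. His {\em swapping algebra} is generated by ordered pairs $xy$ of points of a circle, with $xx=0$ and
\[\{ab,xy\}=\cJ(ab,xy)\cdot ay\cdot xb,\]
where $\cJ$ is the linking number. He proposed it as the Poisson structure of the space of all cross ratios, which contains the Hitchin components and the opers of every rank. Sun \cite{Su17} proved that the $(n+1)\times(n+1)$ determinants generate a Poisson ideal. In \cite{Su21} he embedded the Fock--Goncharov algebra \cite{FG06} of a disk into the fraction algebra of the quotient, and passed to surfaces through the action of the fundamental group on the Farey set.

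These results start from a local system and compute its bracket. We study the converse question.

\emph{Does the bracket itself single out local systems? That is, what are all the finite-dimensional symplectic leaves of the swapping algebra of a surface?}

For the Virasoro algebra the analogous question was answered by Petukhov and Sierra \cite{PS23}. For necklace Lie algebras, certain representation varieties are known to be coadjoint orbits \cite{Gi01,BL02}. We know of no earlier classification for the bracket of arcs on a surface.

\subsection{The main result}
Let $\hat S=(S,m_b)$. Here $S$ is a compact connected oriented surface of genus $g$ with non-empty boundary, and $m_b\subset\partial S$ is a finite set that meets every boundary component. Put $\Gamma=\pi_1(S)$, and let $\cP\subset S^1$ be the set of lifts of $m_b$. An {\em arc} is a $\Gamma$-orbit of pairs $xy$ of distinct points of $\cP$. Equivalently, it is a non-trivial homotopy class of oriented paths between marked points. Arcs may cross themselves. The {\em swapping algebra of $\hat S$} is the polynomial ring $\cZ=\cZ(\hat S)$ over $\C$ on all arcs, with the convention $xx=0$ and the bracket
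\begin{equation}\label{eq:bracket}
\{ab,xy\}=\sum_{\gamma\in\Gamma}\cJ(\gamma a\,\gamma b,\,xy)\cdot(\gamma a\,y)\cdot(x\,\gamma b).
\end{equation}

A point of $\operatorname{Spec}\cZ$ is a $\Gamma$-invariant matrix $K=(K(x,y))_{x,y\in\cP}$ with zero diagonal, which we call a {\em pairing}. It has rank at most $n$ exactly when
\[K(x,y)=\pr{\xi(x)}{\varphi(y)}\]
for a representation $\rho:\Gamma\to\GL_n$ and $\rho$-equivariant families of vectors $\xi(x)$ and covectors $\varphi(y)$. This is the geometric model of \cite{Su17,Su21}. We say that $K$ {\em lies on a finite-dimensional leaf} if the Hamiltonian vectors at $K$ span a finite-dimensional space. This means that the matrix $(K\{\alpha,\beta\})$, indexed by pairs of arcs, has finite rank.

Section \ref{sec:aut} defines two families of Poisson automorphisms of $\cZ$.
\begin{enumerate}
\item For $\lambda\in\C^*$, the {\em twist} $t_\lambda$ multiplies $xy$ by $\lambda^{r(x,y)}$, where $r$ is a rotation number.
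\item For a class function $h$ on $\Gamma$ with $h(1)=0$, the {\em Turaev automorphism} $\exp\delta_h$ is the exponential of the derivation
\begin{equation}\label{eq:delta}
\delta_h(\alpha)=\sum_{q}\varepsilon_q\cdot h(\text{loop of $\alpha$ at $q$})\cdot(\text{$\alpha$ with this loop removed}).
\end{equation}
The sum is over the self-crossings $q$ of $\alpha$, and $\varepsilon_q$ is the sign of the crossing.
\end{enumerate}

\begin{thm}\label{thm:main}
{\sc[Main result]} Let $g\geq 24$, and let $K:\cZ(\hat S)\to\C$ be a pairing that is non-zero on every simple arc. The following are equivalent.
\begin{enumerate}
\item $K$ lies on a finite-dimensional leaf.
\item $K=K_0\circ t_\lambda\circ\exp\delta_h$ for a pairing $K_0$ of finite rank, some $\lambda\in\C^*$ and some class function $h$.
\end{enumerate}
If the rank of $K_0$ is chosen as small as possible, then $K_0$, $\lambda$ and $h$ are unique.
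\end{thm}

Condition (1) involves no representation, no integer $n$, and no positivity or growth assumption. Since $\exp\delta_h$ fixes simple arcs, we obtain a converse to the construction of Goldman and Fock--Rosly.

\begin{cor}
Let $g\geq24$. Suppose that functions $f_\alpha$, indexed by the arcs of $\hat S$, satisfy \eqref{eq:bracket} on a finite-dimensional Poisson manifold. Consider a point where $f_\alpha\neq0$ for all simple $\alpha$. Then there are $n$, $\lambda$ and a decorated $\GL_n(\C)$ local system $(\rho,\xi,\varphi)$ such that, at this point,
\[f_{xy}=\lambda^{r(x,y)}\pr{\xi(x)}{\varphi(y)}\qquad\text{for every simple arc }xy.\]
\end{cor}

The last formula can fail for non-simple arcs (Corollary \ref{cor:exotic}). So the swapping algebra has finite-dimensional leaves outside all of its rank $n$ quotients, and Theorem \ref{thm:main} describes them.

\subsection{Rigidity}
The Turaev automorphisms enter through Theorem \ref{thm:rigid}, which holds in every genus. Take two Poisson homomorphisms from $\cZ$ to a field that agree, and are non-zero, on the edges of a triangulation and on their flips. The theorem implies that they differ by a unique Turaev automorphism.

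\subsection{From handles to local systems}
The main work is to produce the local system at the generic point of a leaf. The arcs that cross an annulus form a Hankel matrix. We show that it has finite rank, and this rank will be $n$. Differentiating a linear relation along a Hamiltonian vector field extends it to new rows and columns. This gives a factorization of rank $n$ on any embedded polygon with enough handles attached to it (Section \ref{sec:strips}). In Section \ref{sec:main} we glue these factorizations and apply rigidity.

\subsection{Summary, further development}
Up to explicit symmetries, the rank $n$ swapping algebras account for all finite-dimensional leaves on which simple arcs do not vanish. The bound $24$ counts the spare handles used in the proof, and we do not expect it to be optimal. We leave open the following problems.
\begin{enumerate}
\item Determine the finite-dimensional leaves in small genus.
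\item Prove the analogue for H\"older cross ratios on a closed surface, where $\exp\delta_h$ is no longer a finite sum.
\item Classify the finite-dimensional coadjoint orbits of the Goldman Lie algebra of closed loops.
\end{enumerate}

\section{Swapping algebra of a surface}
\subsection{Swapping bracket}
We assume that $\hat S$ has an ideal triangulation. Choose a hyperbolic metric with geodesic boundary and a spike at each marked point. The universal cover is the convex hull of $\cP\subset S^1$, and $\Gamma$ acts freely on $\cP$. Arcs are represented by geodesics, and an arc is {\em simple} if its geodesic has no self-crossing.

\begin{defn}{\sc[Linking number]}
Let $\sigma_{ab}:S^1\to\{0,\pm\frac12\}$ be $\frac12$ strictly on the left of the geodesic from $a$ to $b$, be $-\frac12$ strictly on its right, and be $0$ at $a$ and $b$. Put $\sigma_{aa}=0$ and $\cJ(ab,xy)=\sigma_{ab}(y)-\sigma_{ab}(x)$.
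\end{defn}

\begin{thm}\label{thm:LS}
{\sc[Labourie \cite{L18}, Sun \cite{Su17}]} The formula $\{ab,xy\}=\cJ(ab,xy)\,ay\cdot xb$ defines a Poisson bracket on $\cZ(\cP)=\C[xy:x,y\in\cP]/(xx)$. The $(n+1)\times(n+1)$ minors of the matrix $(xy)$ generate a Poisson ideal.
\end{thm}

The ring $\cZ$ is the quotient of $\cZ(\cP)$ by the relations $\gamma x\,\gamma y=xy$. The sum \eqref{eq:bracket} is finite. By Leibniz's rule, the bracket of the images of $u,w\in\cZ(\cP)$ is the image of $\sum_\gamma\{\gamma u,w\}$. Hence the Jacobiator of the images of $u,v,w$ is the sum over $\gamma,\gamma'$ of the images of the Jacobiators of $\gamma u,\gamma'v,w$. By Theorem \ref{thm:LS}, $\cZ$ is a Poisson algebra, and the minors generate a Poisson ideal $R_n\subset\cZ$. The transposition $xy\mapsto yx$ is a Poisson automorphism.

Let $\alpha,\beta$ be paths in general position. Counting the intersections of their lifts, we can rewrite \eqref{eq:bracket} as
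\begin{equation}\label{eq:paths}
\{\alpha,\beta\}=\sum_{p}\varepsilon_p(\alpha,\beta)\,(\alpha_{\le p}\beta_{\ge p})\cdot(\beta_{\le p}\alpha_{\ge p})+\theta\,\alpha\cdot\beta .
\end{equation}
Here $p$ runs over the interior crossings, and $\alpha_{\le p}\beta_{\ge p}$ follows $\alpha$ up to $p$ and $\beta$ afterwards. The number $\theta\in\frac12\mathbb Z$ depends only on the germs of the paths at their endpoints. Closely related brackets appear in \cite{MT14,N13,Y15}.

\subsection{Pairings of rank $n$}
A {\em pairing} over a field $F\supset\C$ is a $\C$-algebra homomorphism $K:\cZ\to F$. We write $K(X,Y)$ for the submatrix with rows $X\subset\cP$ and columns $Y\subset\cP$. We write $(XY)$ for the same submatrix with entries in $\cZ$.

If $K$ has rank $n$, then $\Gamma$ acts on the span $V$ of its rows. We get $K(x,y)=\pr{\xi(x)}{\varphi(y)}$ with equivariant maps $\xi:\cP\to V$ and $\varphi:\cP\to V^*$. A factorization of dimension $n$ is unique up to a unique isomorphism.

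\begin{lem}\label{lem:coord}
Let $X,Y\subset\cP$ have $n$ elements each, and put $\Delta=\det(XY)$. The algebra $(\cZ/R_n)[\Delta^{-1}]$ is generated by $\Delta^{-1}$ and the entries of $(\gamma X\,Y)$, $(xY)$ and $(Xx)$. Here $\gamma$ runs over a symmetric generating set of $\Gamma$ containing $1$, and $x$ runs over representatives of $\cP/\Gamma$.
\end{lem}
\begin{proof}
Modulo $R_n$ we have $xy=(xY)(XY)^{-1}(Xy)$. Applying this to the columns $\gamma^{-1}Y$ gives $(\gamma x\,Y)=(xY)(XY)^{-1}(\gamma X\,Y)$. The same argument treats $(X\,\gamma y)$. Now use induction on word length.
\end{proof}

\section{Two families of Poisson automorphisms}\label{sec:aut}
The parameters $\lambda$ and $h$ may take values in any field $F\supset\C$. The automorphisms then act on $\cZ\otimes F$, with the bracket extended $F$-linearly.

\subsection{Twists}
Since $\Gamma$ is free, its action on $S^1=\mathbb R/\mathbb Z$ lifts to $\mathbb R$. Since it acts freely on $\cP$, there is an equivariant lift $x\mapsto\hat x$ of $\cP$. Fix these choices and put
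\[r(x,y)=\lfloor\hat y-\hat x\rfloor,\qquad t_\lambda(xy)=\lambda^{r(x,y)}\,xy .\]
The function $r$ is $\Gamma$-invariant. On a product of two disjoint intervals it is a function of $x$ plus a function of $y$. If $\cJ(ab,xy)\,ay\cdot xb\ne0$, then $\{a,x\}$ and $\{b,y\}$ lie in disjoint intervals. In that case $r(a,b)+r(x,y)=r(a,y)+r(x,b)$. Hence $t_\lambda$ is a Poisson automorphism.

\subsection{Turaev automorphisms}
In \eqref{eq:delta}, $\varepsilon_q$ is the intersection sign of the earlier branch with the later one. Up to sign, $\delta_h$ is the coaction of Kawazumi and Kuno \cite{KK15} paired with $h$. Their coaction refines Turaev's self-intersection map \cite{T78} and recovers his cobracket \cite{T91}.

As in \cite{KK15}, the sum \eqref{eq:delta} is a homotopy invariant. A monogon contributes $h(1)=0$, the two corners of a bigon cancel, and a triple point move permutes the terms. Exchanging the two ends of a path at one marked point adds a multiple of $xx=0$.

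Compatibilities between this coaction and intersection brackets are studied in \cite{KK15,Y15,AR26}. We include a proof of the form that we need.

\begin{prop}\label{prop:turaev}
We have $\delta_h\{\alpha,\beta\}=\{\delta_h\alpha,\beta\}+\{\alpha,\delta_h\beta\}$. Hence $\exp\delta_h$ is a Poisson automorphism that fixes every simple arc.
\end{prop}
\begin{proof}
Apply $\delta_h$ to \eqref{eq:paths}. First consider the terms in which the removed loop is a loop of $\alpha$. Besides $\theta\,\delta_h\alpha\cdot\beta$, they are indexed by a self-crossing of $\alpha$ and a crossing $p$ with $\beta$ that is not on its loop. Their sum is $\{\delta_h\alpha,\beta\}$. In the same way the loops of $\beta$ give $\{\alpha,\delta_h\beta\}$.

The remaining terms come from two crossings $p,q$ of $\alpha$ and $\beta$, with $q$ before $p$ on $\alpha$ and $p$ before $q$ on $\beta$. We may swap at $p$ and remove the loop at $q$, or swap at $q$ and remove the loop at $p$. Both operations remove the loop $\alpha_{[q,p]}\beta_{[p,q]}$ and leave $(\alpha_{\le q}\beta_{\ge q})\cdot(\beta_{\le p}\alpha_{\ge p})$. The signs are $\varepsilon_p(\alpha,\beta)\varepsilon_q(\alpha,\beta)$ and $\varepsilon_q(\alpha,\beta)\varepsilon_p(\beta,\alpha)$, so these terms cancel.

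Finally, $\delta_h$ lowers the number of self-crossings, so it is locally nilpotent.
\end{proof}

\section{Rigidity}\label{sec:rigid}
Fix an ideal triangulation $\mathcal T$ with vertex set $m_b$. Its dual graph $G$ has a vertex for each triangle and an edge for each interior edge. We have $\pi_1(G)=\Gamma$, and $G$ has no loop edges because $S$ has no punctures.

The {\em length} of an arc is the number of edges that it crosses. The arcs of length $0$ are the oriented edges of $\mathcal T$. The arcs of length $L\ge1$ correspond to the reduced paths $e_1\cdots e_L$ in $G$. Such an arc joins the vertex opposite to $e_1$ in the first triangle to the vertex opposite to $e_L$ in the last. Arcs of length at most $1$ are simple.

A {\em cycle} is a closed, cyclically reduced path. Non-trivial conjugacy classes are cycles up to rotation, so they also have a length. The first and last segments of a cycle $w$ cross inside one triangle. Removing this loop leaves an oriented edge $w^\circ$ of $\mathcal T$.

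\begin{lem}\label{lem:top}
\begin{enumerate}
\item The derivation $\delta_h$ lowers length. Suppose that $h$ is supported on classes of length $L$ and that $w$ has length at most $L$. Then $\delta_hw=\pm h(w)\,w^\circ$ if $w$ is a cycle of length $L$, and $\delta_hw=0$ otherwise.
\item Let $e$ have length $1$ and let $w$ have length $L\geq1$. Then
\[\{e,w\}=\pm\,\alpha\cdot(we)\pm\beta\cdot(ew)+\text{products of arcs of length at most }L .\]
Here $\alpha,\beta$ are edges of $\mathcal T$. The term with $we$, or with $ew$, is present exactly when this concatenation is a reduced path.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau_0,\dots,\tau_L$ be the triangles visited by an arc $w=xy$ of length $L$.

(1) A crossing between the visits $i<j$ removes the closed path $e_{i+1}\cdots e_j$. Its class has length at most $L$, with equality only if $i=0$, $j=L$ and $w$ is a cycle.

(2) Consider a lift $ab$ of $e$. If it shares an endpoint with $xy$, it contributes a multiple of $e\cdot w$. If it crosses $xy$, then at least one of its two triangles is some $\tau_i$. If both are, then $ay$ and $xb$ have length at most $L$. Suppose that only the triangle containing $a$ is, and call it $\tau_i$. Then $ay$ has length at most $L-i$, and $xb$ has length at most $i+1$. The length $L+1$ occurs exactly when $i=L$. In that case $xb=we$ and $ay$ is a side of $\tau_L$. The remaining case is symmetric.
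\end{proof}

\begin{defn}{\sc[Tame elements]}
Let $F$ be a Poisson field over $\C$, let $f:\cZ\to F$ be a Poisson homomorphism, and let $f':\cZ\to F$ be any pairing. An element $z\in\cZ$ is {\em tame} if
\[f(z)=f'(z)\quad\text{and}\quad\{f(z),f'(w)\}=f'\{z,w\}\ \text{ for all }w\in\cZ .\]
\end{defn}
By the rules of Leibniz and Jacobi, the tame elements form a Poisson subalgebra. Moreover, if $zz'$ and $z$ are tame and $f(z)\neq0$, then $z'$ is tame.

\begin{thm}\label{thm:rigid}
{\sc[Rigidity]} Suppose that $f$ is non-zero on the edges of $\mathcal T$ and that all arcs of length at most $1$ are tame. Then $f=f'\circ\exp\delta_h$ for a unique $F$-valued class function $h$ with $h(1)=0$.
\end{thm}
\begin{proof}
Put $X_e=\{f(e),\cdot\}$ for $e$ of length $1$. If $h'$ is supported on classes of length at least $L+1$, then Lemma \ref{lem:top}(1) gives
\begin{equation}\label{eq:exp}
\exp\delta_{h+h'}=\exp\delta_h+\delta_{h'}\quad\text{on arcs of length at most }L+1 .
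\end{equation}
This proves uniqueness.

For existence, suppose that $h$ is supported in length at most $L$, that $X_eh=0$ for all $e$, and that $f_L=f'\circ\exp\delta_h$ agrees with $f$ up to length $L$. For $L=1$ we take $h=0$. By Proposition \ref{prop:turaev}, we have $X_ef_L(w)=f_L\{e,w\}$. Put $D=f-f_L$. For $w$ of length $L$, the equality $X_eD(w)=0$ reads
\begin{equation}\label{eq:two}
\pm f(\alpha)D(we)\pm f(\beta)D(ew)=0 .
\end{equation}

Let $u=we$ have length $L+1$. Then $ew$ is a reduced path if and only if $u$ is a cycle. So $D(u)=0$ unless $u$ is a cycle. If $u$ is a cycle, let $\chi$ be the indicator function of its class. Since $\delta_\chi e=\delta_\chi w=0$, the function $f\circ\delta_\chi$ also satisfies \eqref{eq:two}. Hence $D(u)/f(\delta_\chi u)$ does not change when $u$ is rotated. These ratios define a class function $h'$ supported in length $L+1$. By \eqref{eq:exp}, $f_{L+1}=f'\circ\exp\delta_{h+h'}$ agrees with $f$ up to length $L+1$.

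It remains to prove $X_eh'=0$. Put $D'=f-f_{L+1}$ and apply $X_e$ to the equality $D'(w)=0$, where $w$ is a cycle of length $L+1$. We obtain
\begin{equation}\label{eq:three}
\pm f(\alpha)D'(we)\pm f(\beta)D'(ew)=f(\delta_{X_eh'}w).
\end{equation}
If the cycle visits a vertex of $G$ that is not an end of $e$, we base $w$ there. The left side is then empty, so $X_eh'(w)=0$. Otherwise $w=(e_1e_2)^k$ runs around an annulus formed by the two triangles of $e$. If $e$ is the reverse of $e_2$, the left side is again empty.

Up to symmetry, the only case left is $e=e_1$. Lift the annulus to a strip with interior edges $x_jy_j$ and $x_jy_{j+1}$, so that $e=y_0x_1$. The two rotations of the cycle are $w=y_0y_{k+1}$ and $w'=x_0x_{k+1}$. We have $we=ew'=y_0x_{k+1}=:u$. After cancelling $f(y_0y_1)$ and $f(x_0x_1)$, Equation \eqref{eq:three} for $w$ and for $w'$ becomes
\begin{align*}
\cJ(y_kx_{k+1},w)\,D'(u)&=\cJ(y_ky_{2k+1},w)\,X_eh'(w),\\
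\cJ(y_0x_1,w')\,D'(u)&=\cJ(x_kx_{2k+1},w')\,X_eh'(w).
\end{align*}
The linking numbers are $\pm1$. They are equal in the first line and opposite in the second. Hence $X_eh'(w)=0$, and the induction continues.
\end{proof}

\begin{cor}\label{cor:exotic}
Let $\Gamma\ne1$, and let $K_0$ be a complex pairing that is non-zero on the edges of $\mathcal T$. For a suitable $h$, no twist of $K_0\circ\exp\delta_h$ has finite rank.
\end{cor}
\begin{proof}
By \eqref{eq:exp} and Lemma \ref{lem:top}(1), we can prescribe the values of $K_0\circ\exp\delta_h$ on one cycle in each class. A twist of a pairing of finite rank grows at most exponentially with the length.
\end{proof}

\section{Linear relations on a finite-dimensional leaf}\label{sec:strips}
\emph{In this section and in Sections \ref{sub:sub} and \ref{sub:glue}, $F$ is a Poisson field over $\C$ and $f:\cZ\to F$ is a Poisson homomorphism. We assume that $f$ is non-zero on simple arcs and that the matrix $(f\{\alpha,\beta\})$ has finite rank $N$.}

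Every statement below has a transposed version, in which rows and columns are exchanged.

\subsection{Null pairs}
A {\em region} is the convex hull of at least three points of $\cP$, called its vertices. Regions are {\em disjoint in $S$} if the images of their interiors are pairwise disjoint. An {\em embedded polygon} is a region with finitely many vertices whose interior injects into $S$. A {\em strip} is a lift of an annulus that is formed by two triangles of a triangulation and has one corner on each boundary circle.

We extend $f(x,y)$ bilinearly to finite $F$-linear combinations $v$ and $\psi$ of points of $\cP$.

\begin{defn}{\sc[Null pair]}
The pair $(v,\psi)$ is {\em null} if $f(v,y)=0$ for all $y\in\supp\psi$ and $f(x,\psi)=0$ for all $x\in\supp v$. For such a pair we put
\[T(a,b)=f(v,b)\,f(a,\sigma_{ab}\psi)-f(\sigma_{ab}v,b)\,f(a,\psi),\]
where $\sigma_{ab}$ acts by multiplying coefficients.
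\end{defn}

\begin{lem}\label{lem:null}
Let $(v,\psi)$ be null and let $a\ne b$.
\begin{enumerate}
\item If an open interval $I$ with ends $a,b$ misses $\supp v$, then $T(a,b)=\pm f(v,b)f(a,\psi|_I)$.
\item Suppose that $v,\psi$ are supported on the vertices of a region $\Omega$, and that $a,b$ are vertices of a region $\Omega'$. Then $\sum_\gamma T(\gamma a,\gamma b)=0$. The sum is over those $\gamma$ for which the interiors of $\Omega$ and $\gamma\Omega'$ meet.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Adding a constant to $\sigma_{ab}$ does not change $T$. So, up to sign, we may replace $\sigma_{ab}$ by the function that is $1$ on $I$, $\frac12$ at $a$ and $b$, and $0$ elsewhere. The values at $a$ and $b$ contribute nothing. Indeed, the diagonal of $f$ is zero, $f(a,\psi)=0$ if $a\in\supp v$, and $f(v,b)=0$ if $b\in\supp\psi$.

(2) Apply a derivation $X$ of $F$ to $f(v,\psi)=0$. The derivatives of the coefficients contribute nothing, because the pair is null. So $\sum v_x\psi_y\,Xf(x,y)=0$. For $X=\{f(a,b),\cdot\}$, this is $\sum_{\gamma\in\Gamma}T(\gamma a,\gamma b)=0$. If the interiors of $\Omega$ and $\gamma\Omega'$ are disjoint, then one interval with ends $\gamma a,\gamma b$ misses both supports. That term vanishes by (1).
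\end{proof}

We refer to (2) as {\em testing with $ab$}. In all applications, $\Omega$ and $\Omega'$ are unions of members of one family of regions that are disjoint in $S$. Their common members are embedded polygons or strips. So the only $\gamma$ that occur are $1$ and the elements that stabilize a common strip.

\subsection{Strips}
Let $A$ be a strip with stabilizer $\langle c\rangle$. Its vertices form two {\em lines}, $X=\{x_j=c^jx_0\}$ and $Y=\{y_j=c^jy_0\}$.

\begin{lem}\label{lem:hankel}
The matrix $f(X,Y)$ has finite rank.
\end{lem}
\begin{proof}
Put $m_j=f(x_j,y_0)$, so that $f(x_i,y_j)=m_{i-j}$. For $k<j$, Equation \eqref{eq:bracket} gives, with one overall sign,
\[\pm\{m_k,m_j\}=m_km_j+B_{kj},\qquad B_{kj}=\sum_{0<i<j-k}m_{k+i}m_{j-i}.\]
Thus $B_{kj}$ is the coefficient of $t^{j-k}$ in $M_k^2$, where $M_k=\sum_{i\ge1}m_{k+i}t^i$.

Fix $s\in\mathbb Z$. The matrix $(B_{kj})$ with $s\le k\le s+N+1<j$ has $N+2$ rows and rank at most $N+1$. So there are $p_0,\dots,p_{N+1}\in F$, not all zero, such that
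\begin{equation}\label{eq:quad}
\sum_dp_d\,t^dM_{s+d}^2=\sum_dp_d\,t^{-d}(M_s-\pi_d)^2
\end{equation}
is a polynomial of degree at most $N+1$. Here $\pi_d$ is the part of $M_s$ of degree at most $d$. After multiplication by $t^{N+1}$, this is a quadratic equation for $M_s$ whose coefficients are polynomials of degree at most $2N+2$.

Suppose that one, and hence each, of the series $M_s$ is not in $F(t)$. Let $r_s\in F(t)$ be half of its trace over $F(t)$. Reading $r_s$ from \eqref{eq:quad}, we get
\[M_s-r_s=\frac{\sum_dp_dM_{s+d}}{\sum_dp_dt^{-d}}\in tF[[t]].\]
But $M_0-r_0=t^s(M_s-r_s)$ for every $s\ge0$. Hence $M_0=r_0$, which is a contradiction.

So each $M_s$ is rational. By the rational root theorem, its numerator and denominator have degree at most $2N+2$. The ranks of the Hankel matrices of the sequences $(m_j)_{j>s}$ are therefore bounded independently of $s$.
\end{proof}

Thus an annulus has two {\em ranks}, $\rk f(X,Y)$ and $\rk f(Y,X)$, one for each direction of crossing. If $\rk f(X,Y)=n$, then the rows and the columns satisfy linear recurrences of order $n$. Any $n$ consecutive rows, or columns, form a basis.

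\begin{lem}\label{lem:neck}
{\sc[Bottleneck]} Attach regions $O$ and $O'$ to $A$ along $x_0x_1$ and $y_0y_1$. Either may be absent. Suppose that $O,A,O'$ are disjoint in $S$. Then adding the vertices of $O$ as rows and those of $O'$ as columns does not increase the rank of $f(X,Y)$.
\end{lem}
\begin{proof}
Let $n$ be this rank, and let $\psi=\sum_{l=0}^np_ly_l$ with $p_n\ne0$ be the column recurrence. Let $v$ be supported on $X$ and the vertices of $O$. Suppose that $f(v,Y)=0$ and that $f(x,c^j\psi)=0$ for all $j$ and all $x\in\supp v$. We claim that $f(v,c^ib)=0$ for all $i$ and all vertices $b$ of $O'$.

We may assume $b\notin Y$. Test $(v,\psi)$ with $x_kb$. Only powers of $c$ occur, and $f(x_{k+i},\psi)=0$. Therefore
\[\sum_{i=0}^{n-1}f(v,c^ib)\sum_{l>i}p_l\,f(x_k,y_{l-i})=0\qquad\text{for all }k.\]
The $n$ inner sums are linearly independent functions of $k$, because $p_n\neq0$. So $f(v,c^ib)=0$ for $0\le i<n$. Replacing $\psi$ by its translates proves the claim.

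Apply the transposed claim with $\psi$ in the role of $v$. It shows that, for each vertex $a$ of $O$, the row $f(a,Y)$ satisfies the recurrence. So this row is a combination of the rows $X$. Now the claim applies to every linear relation among the enlarged rows on the columns $Y$, and extends it to the vertices of $O'$.
\end{proof}

\subsection{Chains}
A {\em chain} is a union $A_1\cup M\cup A_2$ of three regions that are disjoint in $S$. Here $M$ is an embedded quadrilateral $u_0u_1u_1'u_0'$, and $A_1,A_2$ are strips attached along $u_0u_1$ and $u'_0u'_1$. Let $X$ and $U=\{u_j\}$ be the lines of $A_1$, and let $U'=\{u'_j\}$ and $Y$ be those of $A_2$. The cyclic order is
\[u_0,\,u_{-1},\dots,X,\dots,u_2,\,u_1,\,u'_1,\,u'_2,\dots,Y,\dots,u'_{-1},\,u'_0 .\]
Put $n_1=\rk f(X,U)$ and $n_2=\rk f(U',Y)$. Let $c$ be the generator of the stabilizer of $A_1$ with $cu_0=u_1$.

\begin{lem}\label{lem:chain}
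\begin{enumerate}
\item Suppose that, on the rows $X$, the column $u_1$ or the column $u_0$ is a combination of the columns $Y$. Then $\rk f(X,Y)=n_1$.
\item In all cases $\rk f(X,Y)=\min\{n_1,n_2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:neck}, the rank is at most $\min\{n_1,n_2\}$.

(1) By symmetry we treat $u_1$. Let $\psi$ be $u_1$ minus a combination of $Y$, with $f(X,\psi)=0$. Let $v$ be supported on $X$ with $f(v,Y)=0$. Then $f(v,u_1)=0$, and $(v,\psi)$ is null.

For $j\ge2$, test with $u_1'u_j$. Let $I$ be the interval with these ends that contains $u_1$. All translates $c^{-i}I$ miss $X$. Such a translate meets $\supp\psi$ only if $0\le i<j$, and $I\cap\supp\psi=\{u_1\}$. By Lemma \ref{lem:null}, $f(v,u_j)f(u'_1,u_1)$ is a linear combination of $f(v,u_1),\dots,f(v,u_{j-1})$. The arc $u_1'u_1$ is simple, so induction gives $f(v,u_j)=0$ for all $j\ge1$. Hence $f(v,U)=0$, and $\rk f(X,Y)\geq n_1$.

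(2) Let $v$ on $X$ and $\psi$ on $Y$ satisfy $f(v,Y)=0$ and $f(X,\psi)=0$. Testing with the diagonal $u_0'u_1$ of $M$ gives $f(v,u_1)f(u'_0,\psi)=0$. So either $f(v,u_1)=0$ for all such $v$, or $f(u'_0,\psi)=0$ for all such $\psi$. By (1) or its transpose, the rank is $n_1$ or $n_2$.
\end{proof}

\begin{lem}\label{lem:prop}
{\sc[Propagation]} Consider a chain with $n_1\le n_2$. Attach an embedded polygon $Q$ to $A_1$ along a side $x_0x_1$ of the line $X$, where $x_1=cx_0$. Attach regions $W_i$ to other sides of $Q$. Suppose that all these regions are disjoint in $S$. Order the vertices of $O=Q\cup\bigcup W_i$ from $x_0$ to $x_1$. Let $v$ be supported on these vertices, and let $b$ be one of them. Assume that
\begin{enumerate}
\item $b\ge\supp v$ or $b\le\supp v$;
\item no $W_i$ has both $b$ and a point of $\supp v$ among its vertices outside $Q$.
\end{enumerate}
If $f(v,Y)=0$, then $f(v,b)=0$.
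\end{lem}
\begin{proof}
By symmetry assume $b\ge\supp v$. Take as rows $X$ and the vertices of $O$, and as columns $U$ and the vertices of $M\cup A_2$. This matrix has rank $n_1$ by Lemma \ref{lem:neck}. Its columns are spanned by $Y$, by Lemma \ref{lem:chain}. So there is a relation $\psi$, equal to $u_1$ minus a combination of $Y$, that holds on all these rows. The pair $(v,\psi)$ is null.

Test with $u'_1b$. By (2), the common regions are $Q$, $A_1$ and $M$, so only powers of $c$ occur. For $i\ne0$, both supports lie weakly on one side of $c^i(u'_1b)$, and the term vanishes. For $i=0$, the interval from $b$ to $u'_1$ through $u_1$ misses $\supp v$ and meets $\supp\psi$ only in $u_1$. Hence $f(v,b)f(u'_1,u_1)=0$.
\end{proof}

A {\em handle} is a triangulated one-holed torus in $S$ that is bounded by a single arc, its {\em neck}. It consists of an annulus and of the triangle on the neck. The other two sides $c_+,c_-$ of this triangle are the boundary loops of the annulus.

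\begin{lem}\label{lem:equal}
In a family of at least five handles with disjoint interiors, all annuli have the same rank in both directions.
\end{lem}
\begin{proof}
The complement of the handles is connected. So there is an embedded polygon, disjoint in $S$ from the annuli, in which the loops $c_+,c_-$ of each handle are consecutive sides. This orders the handles cyclically.

Choose an annulus $A_1$ and a direction, say from $c_+$ to $c_-$, with the smallest rank $n$. Let $A_2$ belong to the next handle on the side of $c_-$. The side $c_-$ and the farther boundary loop of $A_2$ span a quadrilateral $M$. We obtain a chain with $n_1=n\le n_2$.

Let $A_0$ belong to a handle that is neither that of $A_1$ nor adjacent to it. Either boundary loop of $A_0$ spans with $c_+$ a quadrilateral $Q$, which is disjoint in $S$ from $M$. This gives a second chain $A_0\cup Q\cup A_1$. Let $X_0$ be the line of $A_0$ away from $Q$, and let $b$ be a common vertex of $A_0$ and $Q$.

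If $v$ is supported on $X_0$ and $f(v,U)=0$, then $f(v,Y)=0$ by Lemma \ref{lem:neck}. So $f(v,b)=0$ by Lemma \ref{lem:prop}. By Lemma \ref{lem:chain}(1), the rank of $A_0$ in this direction is $\rk f(X_0,U)\le n$. Thus both ranks of $A_0$ equal $n$. The graph of non-adjacent pairs in a cycle of length at least five is connected, so the lemma follows.
\end{proof}

\subsection{Stars}
A {\em block} is a genus two subsurface formed by two handles and a triangle. It is bounded by one arc, its neck. Removing the two annuli leaves a pentagon whose sides are the neck, $c^1_+$, $c^1_-$, $c^2_+$ and $c^2_-$. Cut it into a triangle $T_0$, with the neck and $c^1_+$ as sides, and a quadrilateral $M$.

Starting from a lift of the neck and crossing $c^1_+$, $c^1_-$ and $c^2_-$ in turn, we obtain a triangle followed by a chain, $T_0\cup A_1\cup M\cup A_2$. We call the line $Y$ of this chain the {\em block cell}. We only use blocks whose annuli all have one and the same rank $n$ in both directions.

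\begin{defn}{\sc[Star]}
A {\em star} is an embedded polygon $Q$ with blocks attached along at least three sides, all disjoint in $S$. Its {\em cells} are the vertices of $Q$ and the block cells. A {\em factorization} of the star consists of $\lambda\in F^*$, a vector space $V$, and maps $\xi,\varphi$ from the union of the cells to $V,V^*$. We require that each block cell spans $V$ and $V^*$, and that
\[f(x,y)=\lambda^{r(x,y)}\pr{\xi(x)}{\varphi(y)}\]
unless $x$ and $y$ lie in the same block cell.
\end{defn}

\begin{prop}\label{prop:star}
{\sc[Main proposition]} Suppose that a star has three blocks in common with a star that has at least six blocks. Then it has a factorization with $\dim V\le n$. The number $\lambda$ is unique, and $(V,\xi,\varphi)$ is unique up to a unique isomorphism.
\end{prop}
\begin{proof}
Lemma \ref{lem:prop} and its transpose apply to each block, with $Q$ enlarged by $T_0$. Lift the cells to $\mathbb R$. For an arbitrary star, we first construct $\xi,\varphi$ on the lifted cells such that each block cell spans and
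\begin{equation}\label{eq:lifted}
f(x,y)=\pr{\xi(x)}{\varphi(y)}\quad\text{for }x\le y\le x+1,
\end{equation}
unless $x,y$ project to the same block cell.

For a lifted block cell $R$, let $V_R$ be the span of the rows $f(x,R)$, where $x$ lies strictly between $R-1$ and $R$. Its dimension is at most $n$ by Lemma \ref{lem:neck}. By the transpose of Lemma \ref{lem:prop}, it is spanned by the rows of any one block cell in this interval.

Let $R<R'$ be consecutive block cells. By Lemma \ref{lem:prop}, the rows between $R'-1$ and $R$ satisfy the same linear relations on $R$ and on $R'$. These rows include a block cell, so they define an isomorphism $V_R\cong V_{R'}$. We use these isomorphisms to identify all $V_R$ with one space $V$. Let $\xi(x)$ be the row of $x$ on any block cell strictly between $x$ and $x+1$.

For $y\in R$, let $\varphi(y)$ be evaluation at $y$. Now let $y$ be a vertex between $R$ and $R'$. By Lemma \ref{lem:prop}, $f(x,y)$ is a linear function of $\xi(x)$ for $R'-1<x\le y$, and also for $y-1\le x<R$. The two ranges share a block cell, so the two linear functions agree. This defines $\varphi(y)$ and proves \eqref{eq:lifted}.

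Such data are unique up to a unique isomorphism. Indeed, $\xi$ on one block cell determines $\varphi$ on the next two. This determines $\xi$ on the next block cell, and we can continue in both directions. The block cells then determine the values at the vertices. By uniqueness, there is $Z\in\GL(V)$ with $\xi(x+1)=Z\xi(x)$ and $\varphi(y+1)=\varphi(y)Z^{-1}$. It does not change when we keep only three blocks. If $Z=\lambda$ is a scalar, then $x\mapsto(\xi(\hat x),\varphi(\hat x))$ is a factorization. Every factorization arises in this way.

It remains to show that $Z$ is a scalar when there are six block cells $R_1<\dots<R_6<R_1+1$. Given $u\in V$ and $\eta\in V^*$, choose combinations $v_i$ and $\psi_i$ on $R_i$ with
\[\xi(v_1)=\xi(v_3)=u,\qquad\varphi(\psi_4)=\varphi(\psi_6)=\eta .\]
The pair $(v_1-v_3,\psi_4-\psi_6)$ is null. Test it with $ab$, where $a\in R_5$ and $b\in R_2$. The only common region is $Q$, so $f(v_1,b)f(a,\psi_4)=f(v_3,b)f(a,\psi_6)$. This reads
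\[\pr{u}{\varphi(b)}\,\pr{Z^{-1}\xi(a)}{\eta}=\pr{Z^{-1}u}{\varphi(b)}\,\pr{\xi(a)}{\eta}.\]
Since block cells span, we get $1\otimes Z^{-1}=Z^{-1}\otimes1$. Hence $Z$ is a scalar.
\end{proof}

In three block cells $R_1<R_2<R_3$, choose rows and columns that give bases of $V$ and $V^*$. Let $f_{ij}$ be the resulting square submatrices of $f(R_i,R_j)$. Then
\begin{equation}\label{eq:hex}
f_{12}f_{32}^{-1}f_{31}f_{21}^{-1}f_{23}f_{13}^{-1}=\lambda\cdot\operatorname{Id}.
\end{equation}

\section{Main theorem}\label{sec:main}
From now on $g\ge24$. Choose a boundary edge $e_\infty$, and handles $H_1,\dots,H_g$ based at one of its ends. We choose them so that their necks $\partial_i$ lie on an embedded polygon $\Pi$ with consecutive sides
\[e_0,\ \partial_1,\dots,\partial_g,\ e_\infty .\]
The side $e_0$ cuts off the planar part of $S$. It may be a boundary edge, and it is omitted when $\#m_b=1$. Let $n$ be the common rank of the annuli of these handles, given by Lemma \ref{lem:equal}.

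For $\{1,2,3\}\subset E\subset\{1,\dots,g\}$, let $S_E$ be a regular neighbourhood of the union of the planar part and the handles $H_i$ with $i\in E$. It has the same marked points as $S$. After straightening, it is cut off by one arc, and its complement has genus $g-\#E$.

\subsection{A local system on a subsurface}\label{sub:sub}
\begin{prop}\label{prop:sub}
Let $\#E\le6$. There are $\lambda\in F^*$ and a pairing $K'$ of $S_E$ of rank at most $n$ with the following properties. For each simple arc $z$ of $S_E$,
\begin{enumerate}
\item $f(z)=\lambda^{r(z)}K'(z)$;
\item the derivation $X_z=\lambda^{-r(z)}\{f(z),\cdot\}$ kills $\lambda$, and $X_zK'(w)=K'\{z,w\}$ for all arcs $w$ of $S_E$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $S'=S_E$. Let $\Gamma'$ and $\cP'$ be the stabilizer and the vertex set of a lift of $S'$, and let $s$ be the arc that cuts off $S'$. The complement has genus at least $18$. Choose nine blocks in it, together with an embedded polygon outside them that has $s$ and the nine necks among its sides. All their annuli have rank $n$, by Lemma \ref{lem:equal} applied to their handles and $H_1$.

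Behind each lift $t$ of $s$ that bounds our lift of $S'$, there is a star with nine blocks. By Proposition \ref{prop:star}, these stars have factorizations with spaces $V_t$ and a common $\lambda$. They are permuted by $\Gamma'$. Put $f^\flat(x,y)=\lambda^{-r(x,y)}f(x,y)$.

\medskip\noindent\textbf{1. Transport along simple arcs.}
Add an auxiliary marked point $*$ in the middle of the edge $s$ of $S'$. Its lifts correspond to the edges $t$. Consider a simple arc or an embedded triangle of this marked surface with at least one corner at $*$. There are at most three such corners, and they are ordered along $s$. Allocate at least three of the nine blocks to each of them, in the same order and with no block used twice.

In the universal cover, replace each vertex $t$ by the allocated necks behind $t$, and take the convex hull. Since the allocation respects the order, no two translates of this polygon overlap. So we obtain a star, and Proposition \ref{prop:star} applies to it. Restricting its factorization to the blocks behind $t$ identifies its space with $V_t$.

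A simple arc from $t$ to $x\in\cP'$ therefore gives $\xi_t(x)\in V_t$ and $\varphi_t(x)\in V_t^*$, with $\pr{\xi_t(x)}{\varphi_t(x)}=0$. A simple arc from $t$ to $t'$ gives an isomorphism $\tau_{tt'}:V_{t'}\to V_t$. By uniqueness, these data do not change when the allocation is enlarged. Any two allocations are connected by enlarging and shrinking, so the data are independent of all choices.

Embedded triangles with vertices $(t,t',t'')$, $(t,t',x)$ and $(t,x,y)$ give, respectively,
\begin{equation}\label{eq:tri}
\begin{gathered}
\tau_{tt'}\tau_{t't''}=\tau_{tt''};\qquad \xi_t(x)=\tau_{tt'}\xi_{t'}(x),\quad \varphi_{t'}(x)=\varphi_t(x)\tau_{tt'};\\
f^\flat(x,y)=\pr{\xi_t(x)}{\varphi_t(y)} .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{2. Proof of (1).}
Cut $S'$ into one polygon along disjoint simple arcs, each with an end at $*$. The lifts of the polygon are arranged in a tree. Within one lift, \eqref{eq:tri} identifies the spaces $V_t$ compatibly with all $\xi_t(x)$ and $\varphi_t(x)$. Adjacent lifts share a side with an end $t$, and the identifications agree on that side. So we obtain a representation $V$ of $\Gamma'$, identifications $V_t=V$, and equivariant maps $\xi,\varphi$. These maps are defined on the set $\cP^+$ that consists of $\cP'$ and the block cells behind all the edges $t$. Put $K'(x,y)=\pr{\xi(x)}{\varphi(y)}$ on $\cP^+$.

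We claim that along every simple arc we have, according to its type,
\[\tau_{tt'}=\operatorname{Id},\qquad(\xi_t(x),\varphi_t(x))=(\xi(x),\varphi(x)),\qquad f^\flat(x,y)=K'(x,y).\]
If the arc crosses no cutting arc, this follows from the construction and \eqref{eq:tri}. Otherwise we use the standard surgery, as in \cite{H91}. On a cutting arc that it crosses, take the crossing nearest to an end at $*$, and push our arc from there to $*$. This produces two simple arcs with fewer crossings. They form an embedded triangle with the given arc, so the claim follows from \eqref{eq:tri} by induction. This proves (1).

The claim has two further consequences. For a simple arc between $x$ and $t$, we have $f^\flat=K'$ between $x$ and all block cells behind $t$, in both orders. For a simple arc between $t$ and $t'$, the same holds between the allocated block cells.

\medskip\noindent\textbf{3. Proof of (2).}
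Let $z=ab$. For $\gamma\notin\Gamma'$, the set $\cP^+$ lies weakly on one side of $\gamma z$. So, for $x,y\in\cP^+$, such a translate contributes to \eqref{eq:bracket} only through $x=\gamma a$ or $y=\gamma b$. Hence
\begin{equation}\label{eq:gauge}
\{f(z),f(x,y)\}=\sum_{\gamma\in\Gamma'}\cJ(\gamma z,xy)f(\gamma a,y)f(x,\gamma b)+\big(\kappa(x)+\kappa'(y)\big)f(x,y),
\end{equation}
where the functions $\kappa,\kappa'$ vanish on $\cP'$.

If $x,y$ lie in block cells behind the same $t$, the sum over $\Gamma'$ vanishes. There $X_z$ only rescales rows and columns. It therefore acts on the product \eqref{eq:hex} as a commutator with a diagonal matrix, and $X_z\lambda=0$. Consequently, after rescaling $\kappa$ and $\kappa'$, Equation \eqref{eq:gauge} holds with $X_zf^\flat$ on the left and $f^\flat$ on the right.

Let $D(x,y)$ be the left side minus the right side of this equation, with $K'$ in place of $f^\flat$. We must show that $D=0$ on $\cP'$. Fix $o\in\cP'$. Using $\cJ(\gamma z,xy)=\cJ(\gamma z,oy)-\cJ(\gamma z,ox)$, we can write
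\[D(x,y)=\pr{\dot\xi(x)}{\varphi(y)}+\pr{\xi(x)}{\dot\varphi(y)}\]
for some maps $\dot\xi,\dot\varphi$. The function $D$ vanishes between distinct block cells behind the same $t$. There are at least three such cells, and each spans. So there is $B_t\in\operatorname{End}V$ with $\dot\xi=B_t\xi$ and $\dot\varphi=-\varphi B_t$ on all of them.

Call an oriented simple arc with an end at $*$ {\em adapted} if all arcs obtained by swapping it with $z$ at one crossing are simple or trivial. Each of the swapped arcs has an end in $m_b$. By Step 2, $D$ vanishes on the cells joined by an adapted arc. Thus an adapted arc from $t$ to $t'$ gives $B_t=B_{t'}$. An arc between $t$ and $x$ that is adapted in both directions gives $\dot\xi(x)=B_t\xi(x)$ and $\dot\varphi(x)=-\varphi(x)B_t$.

A simple arc that crosses $z$ at most once is adapted in both directions. Such arcs join $*$ to every marked point. If $z$ does not separate $S'$, they also generate $\pi_1(S',*)$. If $z$ separates, we need in addition the simple loops of the far side, joined to $*$ by two parallel strands. Such a loop crosses $z$ twice. Orient it so that it meets the two crossings in the same order as $z$ does. Then none of the four swapped arcs passes twice through a crossing, so the loop is adapted.

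Hence all $B_t$ equal one endomorphism $B$. We get $\dot\xi=B\xi$ and $\dot\varphi=-\varphi B$ on $\cP'$, so $D=0$ there.
\end{proof}

\subsection{From subsurfaces to the surface}\label{sub:glue}
\begin{lem}\label{lem:unique}
For any $E\supset\{1,2,3\}$, there is at most one pair $(\lambda,K')$ such that $K'$ is a pairing of $S_E$ of rank at most $n$ and $f=K'\circ t_\lambda$ on the simple arcs of $S_E$. The restriction of $K'$ to $H_1$ has rank $n$.
\end{lem}
\begin{proof}
Factor $K'$ through a representation $V$ of dimension $\rk K'$. Let $Q$ be the embedded quadrilateral spanned by $\partial_1,\partial_2,\partial_3$. For $i\le3$, enter $H_i$ from $Q$, cross its annulus, and let $Y_i$ be the line so reached.

The arcs that cross an annulus are simple, and a twist does not change the rank of their matrix. Hence $\dim V=n$, and each $Y_i$ spans $V$ and $V^*$. The arcs from $Y_i$ to $Y_j$ are simple for $i\ne j$. By the uniqueness argument of Proposition \ref{prop:star}, $f$ determines $\lambda$ and determines $\xi,\varphi$ on the $Y_i$ up to isomorphism.

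The group $\pi_1(S_E)$ is generated by simple loops $\gamma$, each lying behind one side of $Q$. Two of the three handles lie behind other sides. For one of their two orders $(i,j)$, the ends of $\gamma$ can be joined to them by disjoint paths in $Q$. Then all arcs from $Y_i$ to $\gamma Y_j$ are simple, so $f$ determines the action of $\gamma$ on $V$. Finally, each marked point has a lift $x$ that is joined to some $Y_j$ by simple arcs. This determines $\xi(x)$ and $\varphi(x)$.
\end{proof}

\begin{prop}\label{prop:generic}
There are a pairing $K'$ of $S$ of rank $n$, an element $\lambda\in F^*$ and an $F$-valued class function $h$ such that $f=K'\circ t_\lambda\circ\exp\delta_h$. They are unique.
\end{prop}
\begin{proof}
By Lemma \ref{lem:unique}, the pairs $(\lambda,K'_E)$ of Proposition \ref{prop:sub} are compatible with restriction. They have the same $\lambda$, and they all have rank exactly $n$. Fix a factorization of $K'_{\{1,2,3\}}$ of dimension $n$. It extends uniquely to a factorization of each $K'_E$. The group $\Gamma$ is the free product of $\pi_1(S_{\{1,2,3\}})$ and the groups $\pi_1(H_k)$ for $k\ge4$. So we obtain a representation of $\Gamma$, and hence a pairing $K'$ of rank $n$ that restricts to every $K'_E$. Put $f'=K'\circ t_\lambda$.

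Let $z$ be a simple arc of some $S_{\{1,2,3,i,j\}}$. The map $w\mapsto X_zK'(w)-K'\{z,w\}$ is a derivation along $K'$. It kills $R_n$, because $R_n$ is a Poisson ideal. By Proposition \ref{prop:sub}, it kills all arcs of $S_{\{1,2,3,i,j,k\}}$ for every $k$. By Lemma \ref{lem:coord} it is zero. Since $X_z\lambda=0$, the arc $z$ is tame.

Let $\Pi^+$ be $\Pi$ together with the triangles on the necks of all the $H_i$. Number its vertices $p_0,\dots,p_l$ in order, so that $e_\infty$ joins $p_l$ and $p_0$. If $|i-j|\le2$, the arc $p_ip_j$ involves at most two handles, so it is tame. For $j-i\ge3$, Equation \eqref{eq:paths} gives
\[\{p_ip_{j-1},\,p_{i+1}p_j\}=\pm\,p_ip_j\cdot p_{i+1}p_{j-1}+\theta\,p_ip_{j-1}\cdot p_{i+1}p_j .\]
We have $f(p_{i+1}p_{j-1})\ne0$. By induction on $j-i$, the arc $p_ip_j$ is tame, and in the same way so is $p_jp_i$.

Triangulate $\Pi$ so that $e_0$, if present, lies in a triangle with $\partial_1$. Complete this by the triangulations of the handles and any triangulation of the planar part. An arc of length at most $1$ is then a chord of $\Pi^+$, or lies in one handle, or lies in $S_{\{1,2,3\}}$. So it is tame, and Theorem \ref{thm:rigid} provides $h$. Uniqueness follows from Lemma \ref{lem:unique} and \eqref{eq:exp}.
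\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Assume (2), and let $K_0$ have rank $n$. The Hamiltonian vectors at $K_0$ kill $R_n$. So they are tangent vectors to the finitely generated algebra of Lemma \ref{lem:coord}, and they span a finite-dimensional space. Poisson automorphisms preserve this property, which gives (1).

Assume (1), and let $N$ be the rank of $(K\{\alpha,\beta\})$. As in \cite{BG03,PS23}, we pass to the largest Poisson ideal $\fp$ contained in $\ker K$. It is prime, because in characteristic zero the largest ideal that lies in a prime ideal and is stable under a set of derivations is prime \cite[3.3.2]{D96}. Let $F$ be the field of fractions of $\cZ/\fp$, and let $f:\cZ\to F$ be the natural map. It is non-zero on simple arcs.

By the Jacobi identity, the minors of size $N+1$ of all matrices $(\{u_i,w_j\})$, with $u_i,w_j\in\cZ$, generate a Poisson ideal. This ideal lies in $\ker K$, and hence in $\fp$. So Proposition \ref{prop:generic} applies. It gives $f=K'\circ\Theta$, where $\Theta=t_\lambda\circ\exp\delta_h$ has coefficients in $F$. It remains to replace these coefficients by complex numbers.

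First, the Poisson centre of $F$ is $\C$. Let $u$ be central. Then $I=\{b\in\cZ/\fp:bu\in\cZ/\fp\}$ is a non-zero Poisson ideal, so it contains an element $b$ with $K(b)\ne0$. Put $c=K(bu)/K(b)$. The Poisson ideal $(u-c)I$ is killed by $K$, so it is zero. Hence $u=c$.

Next, we show that $J=\Theta^{-1}(R_n\otimes F)$ is contained in $\fp\otimes F$. The ideal $J$ is killed by $f$ and is stable under brackets with $\cZ$. Write an element of $J$, modulo $\fp\otimes F$, as $\sum_{i=1}^ku_i\otimes c_i$, with the $f(u_i)$ linearly independent over $\C$. Let $W\subset F^k$ be spanned by the vector $(f(u_i))_i$ and its iterated Hamiltonian derivatives. Then $W$ is orthogonal to $(c_i)_i$. Since $W$ is stable under these derivations, its reduced echelon basis has central, and hence complex, entries. The independence of the $f(u_i)$ now forces $W=F^k$. So all $c_i$ vanish.

Let $B\subset F$ be the $\C$-algebra generated by $\lambda^{\pm1}$ and the values of $h$. We have shown that $\Theta^{-1}R_n\subset\fp\otimes B$. The algebra $B$ has countable dimension over $\C$, so its quotient by any maximal ideal is $\C$. Specializing in this way, we get $\Theta_0=t_{\lambda_0}\circ\exp\delta_{h_0}$ with complex parameters and with $\Theta_0^{-1}R_n\subset\fp\subset\ker K$. Thus $K_0=K\circ\Theta_0^{-1}$ has rank at most $n$. This proves (2).

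Finally, let $K=K_1\circ\Theta_1$ be any expression as in (2), with $K_1$ of rank $n_1$. The Poisson ideal $\Theta_1^{-1}R_{n_1}$ lies in $\ker K$, and hence in $\fp$. So $f\circ\Theta_1^{-1}$ has rank at most $n_1$. The arcs that cross the annulus of $H_1$ show that $n_1\ge n$. If $n_1=n$, the uniqueness in Proposition \ref{prop:generic} shows that $\Theta_1$ has the parameters $\lambda$ and $h$. These in turn determine $K_1$.
\end{proof}

\end{document}
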